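\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oZ}{\overline{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The poles of the motivic zeta function of a matroid}
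\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the poles of the motivic zeta function of a simple matroid are exactly the numbers $-\rk F/\#F$, where $F$ is a connected flat. This determines the poles of the motivic Igusa zeta function of every reduced central hyperplane arrangement, and the real parts of the poles of its $p$-adic zeta function for almost all $p$. For matroids with parallel elements, we show that every connected flat of rank at least two gives a pole. The main ingredient is a positivity theorem for residues on the unit torus, which deforms the positivity of Crapo's beta invariant. We prove it by writing a residue as a sum over trees, in which each term measures how far a convex plane curve is from closing up.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the poles of the motivic zeta function of a simple matroid. This zeta function was defined by Jensen, Kutler, and Usatine \cite{JKU}, and for a realizable matroid it is the motivic Igusa zeta function of a hyperplane arrangement \cite{KU}. With the Weil conjectures as a guide, they named three problems: rationality, a functional equation, and the analysis of zeros and poles. They solved the first two.

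A resolution of singularities gives a finite list of candidate poles, and the difficulty is to decide which of them cancel. For plane curves this was done by Veys \cite{Veys}. For arrangements, the candidates are indexed by the dense edges, or equivalently by the connected flats of the matroid. Some of them do cancel in the topological zeta function \cite[Appendix]{BSY}, and the cancellation problem is raised again in \cite{BSZ} and \cite{FV}. We show that the motivic zeta function of a simple matroid keeps all of its candidates.

Throughout, $M$ is a loopless matroid of rank $r$ on a ground set $E$ with $n$ elements. We do not assume that $M$ is realizable.

\subsection{The poles of the motivic zeta function}

For $w\in\R^E$, let $\wt(w)$ be the largest $w$-weight of a basis, and let $M_w$ be the matroid formed by the bases of that weight. The \textbf{motivic zeta function} of $M$ is
\[
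Z_M(q,T)=\sum_{w\in\Z_{\ge0}^E}\chi_{M_w}(q)\,q^{-r-\wt(w)}\,T^{\sum_e w_e},
\]
where $\chi$ is the characteristic polynomial. The local zeta function of \cite{JKU} is $q^{-r}T^nZ_M$, so our results apply to it as well.

A nonempty flat $F$ is \textbf{connected} if $M|F$ is connected, and its \textbf{type} is the pair $(\rk F,\#F)$. By \cite[\S9]{JKU}, $Z_M$ is a rational function whose denominator divides the product of the binomials $1-q^{-\rk F}T^{\#F}$ over the connected flats. By the denominator we always mean the denominator in lowest terms.

\begin{definition}
A rational number $s_0$ is a \textbf{pole} of $Z_M$ if the denominator of $Z_M$ shares a factor with $1-q^{-a}T^b$ for some positive integers $a,b$ with $-a/b=s_0$.
\end{definition}

After the substitution $T=q^{-s}$, these are the real parts of the poles in $s$. They are the numbers that appear in the monodromy conjecture.

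\begin{theorem}\label{thm:poles}
If $M$ is simple, then the set of poles of $Z_M$ is
\[
\Big\{-\frac{\rk F}{\#F}\ \Big|\ F\text{ is a connected flat of }M\Big\}.
\]
For any loopless $M$, every connected flat of rank at least $2$ gives a pole.
\end{theorem}

We deduce this from a sharper statement. Call the type $(k,d)$ of a connected flat \textbf{maximal} if no connected flat has type $(jk,jd)$ with $j\ge2$. Set
\[
\Phi_{k,d}=\Phi_\ell\big(q^{-k/\ell}T^{d/\ell}\big),\qquad \ell=\gcd(k,d),
\]
where $\Phi_\ell$ is the cyclotomic polynomial. This Laurent polynomial is irreducible over $\Q$, and it divides $1-q^{-a}T^b$ exactly when $(a,b)$ is an integer multiple of $(k,d)$.

\begin{theorem}\label{thm:order}
Let $(k,d)$ be a maximal type, with $k\ge2$ or $(k,d)=(1,1)$. Let $m$ be the largest number of connected components of a flat all of whose components have type $(k,d)$. Then $\Phi_{k,d}$ divides the denominator of $Z_M$ with multiplicity exactly $m$.
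\end{theorem}

\begin{corollary}\label{cor:ring}
Let $M$ be simple and let $\cP\subseteq\Z_{>0}^2$. Then $Z_M$ lies in
\[
\Z[q^{\pm1}][T]\big[(1-q^{-a}T^b)^{-1}\mid(a,b)\in\cP\big]
\]
if and only if the type of every connected flat has an integer multiple in $\cP$.
\end{corollary}

\begin{remark}
We leave open whether a parallel class with $d\ge2$ elements always gives the pole $-1/d$. We also make no claim about the remaining cyclotomic factors of $1-q^{-k}T^d$. These can cancel, as Example~\ref{ex:veys} shows.
\end{remark}

\subsection{Hyperplane arrangements}

Let $f=\prod_{e\in E}f_e$ be a product of linear forms in $r$ variables that realize $M$, so that $f$ is reduced exactly when $M$ is simple. Over $\C$, the motivic Igusa zeta function $Z_f(T)$ has coefficients in $\mathcal M=K_0(\mathrm{Var}_\C)[\bL^{-1}]$. We call $s_0$ a pole of $Z_f$ if $Z_f$ cannot be written as a polynomial in $\mathcal M[T]$ divided by a product of binomials $1-\bL^{-a}T^b$ with $-a/b\ne s_0$.

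\begin{corollary}\label{cor:arr}
Suppose that $f$ is reduced, and let $\Pi$ be the set in Theorem~\ref{thm:poles}.
\begin{enumerate}
\item Over $\C$, the set of poles of $Z_f(T)$ is $\Pi$.
\item Let $O$ be the ring of integers of a non-archimedean local field with residue field $\mathbb F_q$. Suppose that the $f_e$ have coefficients in $O$ and that their reductions also realize $M$. If $q$ lies outside a finite set depending only on $M$, then $\Pi$ is the set of real parts of the poles of $\int_{O^r}|f|^s\,dx$.
\end{enumerate}
If $f$ is not reduced, then in both cases every connected flat of rank at least $2$ gives a pole.
\end{corollary}

The closest earlier result is due to Budur, Shi, and Zuo \cite[Corollary~1.5]{BSZ}. For an indecomposable arrangement with generic multiplicities, they show that the single candidate $-r/n$ is a pole. They do so by proving that the residue at $T=q^{r/n}$ is nonzero. This is stronger than being a pole in our sense, and it can fail for special multiplicities. Budur, Saito, and Yuzvinsky \cite{BSY} treat the topological zeta function in rank three, and Koizumi \cite{Koizumi} studies the poles of $Z_M(-1,T)$. Corollary~\ref{cor:arr} concerns all dense edges at once, in every rank, with no genericity assumption.

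Budur, Musta\c{t}\u{a}, and Teitler \cite{BMT} reduced the strong monodromy conjecture for arrangements to the claim that every dense edge gives a root of the Bernstein--Sato polynomial. That claim was recently proved by Davis and Yang \cite{DY} and by Wu \cite{Wu}. For reduced arrangements, Corollary~\ref{cor:arr} shows that each of these roots comes from a pole.

\subsection{A positivity theorem}

Our main tool concerns the multivariate version $\oZ_M(q,\bT)$ of the reduced zeta function, which has one variable $T_e$ for each $e\in E$. It is defined in \eqref{eq:reduced}. On the hypersurface $q^r=\prod_eT_e$, it is the residue of the zeta function up to a factor $1-q^{-1}$.

\begin{theorem}\label{thm:pos}
Let $M$ be connected. Let $\tau$ and $(\theta_e)_{e\in E}$ be positive real numbers with $r\tau+\sum_e\theta_e=1$, and set $q=e^{2\pi i\tau}$ and $T_e=e^{-2\pi i\theta_e}$. Then
\[
(-1)^{r-1}e^{\pi i(r-1)\tau}\,\oZ_M(q,\bT)
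\]
is a positive real number.
\end{theorem}

As $\tau\to0$ this number tends to the beta invariant of $M$, which is positive for connected matroids by a theorem of Crapo \cite{Crapo}. We use the opposite end of the simplex, where $T_e\to1$. The residue of $Z_M$ at a connected flat $F$ is essentially the product of $\oZ_{M|F}$ and $Z_{M/F}$. Near $T=1$ the second factor is close to $1$, and Theorem~\ref{thm:pos} places the first on a ray that depends only on the type of $F$. So the contributions of different flats cannot cancel.

We prove Theorem~\ref{thm:pos} in Sections~\ref{sec:trees} and~\ref{sec:sign}, and the results on poles in Section~\ref{sec:poles}.

\section{Preliminaries}

For $S\subseteq E$, let $v_S$ be its indicator vector, and write $z(S)=\sum_{e\in S}z_e$ for $z\in\C^E$. Set
\[
x_S=q^{-\rk S}\prod_{e\in S}T_e,\qquad \xi_S=\frac{x_S}{1-x_S}.
\]
For nonempty $S$, the binomials $1-x_S$ are irreducible and pairwise non-associate. Define
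\[
Z_M(q,\bT)=\sum_{w\in\Z_{\ge0}^E}\chi_{M_w}(q)\,q^{-r-\wt(w)}\prod_eT_e^{w_e},
\]
so that $Z_M(q,T)$ is obtained by setting every $T_e$ equal to $T$. For the empty matroid, $\chi=Z=1$. We will use three expansions of this series.

\subsection{Flags and nested sets}

For $w\in\Z_{\ge0}^E$, let $W_j=\{e\mid w_e\ge j\}$. The greedy algorithm gives
\begin{equation}\label{eq:greedy}
\wt(w)=\sum_{j\ge1}\rk W_j,\qquad M_w=\bigoplus_{j\ge1}M|W_{j-1}/W_j .
\end{equation}
Hence $q^{-\wt(w)}\prod_eT_e^{w_e}=\prod_{j\ge1}x_{W_j}$, and $\chi_{M_w}=0$ unless every $W_j$ is a flat. Summing geometric series as in \cite[\S3]{JKU}, we get
\begin{equation}\label{eq:flags}
Z_M=q^{-r}\sum_{\emptyset=F_0\subsetneq\cdots\subsetneq F_p}\chi_{M/F_p}(q)\prod_{j=1}^p\chi_{M|F_j/F_{j-1}}(q)\,\xi_{F_j},
\end{equation}
where the sum is over flags of flats with $p\ge0$. For $E\neq\emptyset$, define $\oZ_M$ by
\begin{equation}\label{eq:reduced}
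(1-q^{-1})\,\oZ_M=(1-x_E)\,Z_M .
\end{equation}
Since $1+\xi_E=(1-x_E)^{-1}$, the right side is the part of \eqref{eq:flags} with $F_p\ne E$. Thus the denominator of $\oZ_M$ involves only proper flats, and $\oZ_M(q,T)$ is the reduced zeta function of \cite{JKU}.

\begin{lemma}\label{lem:residue}
Let $F$ be a nonempty flat. On the hypersurface $x_F=1$,
\[
(1-x_F)\,Z_M=(1-q^{-1})\,\oZ_{M|F}\,Z_{M/F}.
\]
\end{lemma}

\begin{proof}
Only flags that contain $F$ contribute. Cut each such flag at $F$. The lower parts sum to $(1-q^{-1})\oZ_{M|F}$. For $G\supsetneq F$, the quotient $x_G/x_F$ is the monomial attached to the flat $G\setminus F$ of $M/F$, so the upper parts sum to $Z_{M/F}$.
\end{proof}

A set $\cS$ of connected flats is \textbf{nested} if no two or more pairwise incomparable members have a connected join. A set of pairwise incomparable connected flats is nested exactly when it is the set of components of a flat. The cones spanned by $\{v_F\mid F\in\cS\}$, for $\cS$ nested, form a unimodular fan supported on the set of $w\ge0$ with $M_w$ loopless. On the relative interior of each cone, $M_w$ is constant and $\wt$ is linear. See \cite[Theorem~4.1]{FS}, \cite[Proposition~2]{FY}, and \cite[\S9]{JKU}. Summing over each cone gives
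\begin{equation}\label{eq:nested}
Z_M=\sum_{\cS\text{ nested}}c_\cS(q)\prod_{F\in\cS}\xi_F,\qquad c_\cS\in\Z[q^{\pm1}].
\end{equation}

\subsection{An expansion over subsets}

Set $Y_\emptyset=1$. For $S\ne\emptyset$, set
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_S&=\prod_{e\in S}(1-T_e^{-1})\sum_{\operatorname{supp}w=S}q^{-\wt(w)}\prod_eT_e^{w_e}\\
&=\prod_{e\in S}(1-T_e^{-1})\sum_{\emptyset\ne S_1\subsetneq\cdots\subsetneq S_p=S}\xi_{S_1}\cdots\xi_{S_p}.
\end{aligned}
\end{equation}
Here $w\in\Z_{\ge0}^E$, and the $S_j$ are arbitrary subsets. The last sum is a discrete analogue of Panzer's Hepp bound \cite{Panzer}. A related expansion of the topological zeta function appears in \cite{FV}.

\begin{lemma}\label{lem:subsets}
For $w\in\Z^E_{\ge0}$,
\begin{equation}\label{eq:incl}
\chi_{M_w}(q)\,q^{-r-\wt(w)}=\sum_{S\subseteq E}(-1)^{\#S}q^{-\wt(w+v_S)}.
\end{equation}
Consequently $Z_M=\sum_{S\subseteq E}Y_S$.
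\end{lemma}

\begin{proof}
The level sets of $w+v_S$ are $W_j\cup(S\cap W_{j-1})$. So \eqref{eq:greedy} gives $\wt(w+v_S)=\wt(w)+\rk_{M_w}S$, and \eqref{eq:incl} is the subset expansion of $\chi_{M_w}$. For the second claim, multiply \eqref{eq:incl} by $\prod_eT_e^{w_e}$, sum over $w$, and collect terms according to $w+v_S$.
\end{proof}

Only $Y_E$ has $1-x_E$ in its denominator. Therefore
\begin{equation}\label{eq:ZY}
(1-q^{-1})\,\oZ_M=(1-x_E)\,Y_E\qquad\text{on the hypersurface }x_E=1 .
\end{equation}

\section{The residue as a sum over trees}\label{sec:trees}

In this section $M$ is connected. Let $B$ be a basis. Call the elements of $B$ \textbf{black} and the others \textbf{white}. The fundamental graph $\Gamma_B$ joins a black element $b$ to a white element $c$ when $B\cup\{c\}\setminus\{b\}$ is a basis. It is connected because $M$ is \cite[\S4.3]{Oxley}.

Let $\tau$ and $\theta$ be as in Theorem~\ref{thm:pos}, and let $\Lambda$ be a spanning tree of $\Gamma_B$ with a root $\rho$. Write $D_e$ for the set consisting of $e$ and its descendants, and set
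\[
a_e=\theta(D_e)+\tau\cdot\#(D_e\cap B).
\]
Then $a_\rho=1$, and $0<a_e<1$ for $e\ne\rho$. Starting from the leaves, define functions on $[-\pi,\pi]$ by
\begin{equation}\label{eq:rec}
g_e(u)=e^{-i\theta_eu}\prod_{e'\text{ child of }e}\gamma_{e'}(u),
\end{equation}
where, for $e\ne\rho$, the function $\gamma_e$ is the unique solution of
\begin{equation}\label{eq:ode}
\gamma_e'=-ig_e,\qquad\gamma_e(\pi)=e^{-2\pi ia_e}\gamma_e(-\pi).
\end{equation}
Finally, set
\[
J(B,\Lambda,\rho)=\varepsilon_\rho\int_{-\pi}^{\pi}g_\rho(u)\,du,\qquad
\varepsilon_\rho=\begin{cases}1&\text{if $\rho$ is black,}\\-1&\text{if $\rho$ is white.}\end{cases}
\]

\begin{proposition}\label{prop:trees}
For each basis $B$ there is a nonempty set $\mathcal T_B$ of spanning trees of $\Gamma_B$ such that, for any choice of a root $\rho$ in each tree,
\[
(-1)^{r-1}e^{\pi i(r-1)\tau}\,\oZ_M(q,\bT)=\frac{\prod_e\theta_e}{2\sin\pi\tau}\sum_B\sum_{\Lambda\in\mathcal T_B}J(B,\Lambda,\rho).
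\]
\end{proposition}

\subsection{From a sum to an integral}

For now let $T_e=e^{-s_e}$ and $q=e^t$, with $(s,t)\in\C^E\times\C$. Let $\cH$ be the affine hyperplane $s(E)+rt=2\pi i$, on which $x_E=1$. For a basis $B$, put $z=s+tv_B$, so that $x_E=e^{-z(E)}$. For $y\in\R^E$, set
\[
\omega_B(y)=\exp\Big(-\sum_{e\in E}s_ey_e-t\sum_{b\in B}\lceil y_b\rceil\Big).
\]
For a subgraph $\Gamma\subseteq\Gamma_B$ with vertex set $E$, let
\[
N_\Gamma=\{y\in\R^E\mid y_b\ge y_c\text{ for every edge }bc\text{ of }\Gamma\},\qquad
I_B(\Gamma)=\int_{N_\Gamma\cap\R^E_{>0}}\omega_B\,dy,
\]
where $b$ always denotes the black endpoint. The integral converges when every $\Re z_e$ is positive.

The basis $B$ has maximal $y$-weight exactly when $y\in N_{\Gamma_B}$. So the cones $N_{\Gamma_B}$ cover $\R^E$ and overlap in measure zero. If $y\in N_{\Gamma_B}$, then $\lceil y\rceil\in N_{\Gamma_B}$, and hence $\wt(\lceil y\rceil)=\sum_{b\in B}\lceil y_b\rceil$. Also, for every integer $j$,
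\[
(1-T_e^{-1})\,T_e^{j}=-s_e\int_{j-1}^{j}e^{-s_ey}\,dy .
\]
Substituting this into \eqref{eq:Y}, we find, for positive real $s_e$ and $t$,
\begin{equation}\label{eq:YI}
Y_E=(-1)^n\prod_es_e\cdot\sum_BI_B(\Gamma_B).
\end{equation}

Let $\cH_B^\circ$ be the complement in $\cH$ of the loci $e^{-z(S)}=1$ for $\emptyset\ne S\subsetneq E$. None of these loci contains $\cH$, so $\cH_B^\circ$ is connected and dense in $\cH$.

\begin{lemma}\label{lem:cont}
The function $I_B(\Gamma)$ extends meromorphically to $\C^E\times\C$, and $(1-x_E)I_B(\Gamma)$ is holomorphic near $\cH_B^\circ$. If $\Gamma$ is disconnected, then $(1-x_E)I_B(\Gamma)$ vanishes on $\cH_B^\circ$.
\end{lemma}

\begin{proof}
Write $y=w-\delta$ with $w\in\Z_{>0}^E$ and $\delta\in[0,1)^E$. Then $\omega_B(y)=e^{-z\cdot w}e^{s\cdot\delta}$. The set of $\delta$ with $w-\delta\in N_\Gamma$ depends only on the chain $S_1\subsetneq\cdots\subsetneq S_p=E$ of distinct nonempty level sets of $w$. Hence $I_B(\Gamma)$ is a finite sum, over such chains, of entire functions multiplied by $\prod_j(e^{z(S_j)}-1)^{-1}$. This proves the first statement.

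If $\Gamma$ is disconnected, then $I_B(\Gamma)$ is a product of integrals of the same kind over the components. Their denominators involve only proper subsets of $E$, so $I_B(\Gamma)$ is itself holomorphic near $\cH_B^\circ$.
\end{proof}

\subsection{From graphs to trees}

We now use the familiar device of triangulating a dual cone and discarding the lower-dimensional pieces.

\begin{lemma}\label{lem:triang}
There is a nonempty set $\mathcal T_B$ of spanning trees of $\Gamma_B$ such that, on $\cH^\circ_B$,
\[
(1-x_E)\,I_B(\Gamma_B)=\sum_{\Lambda\in\mathcal T_B}(1-x_E)\,I_B(\Lambda).
\]
\end{lemma}

\begin{proof}
The cone $N_\Gamma$ is dual to the cone $C_\Gamma$ spanned by the vectors $v_{\{b\}}-v_{\{c\}}$ for the edges $bc$ of $\Gamma$. The cone $C_{\Gamma_B}$ is pointed and has dimension $n-1$. Triangulate it using these generators. The maximal cones are $C_\Lambda$ for certain spanning trees $\Lambda$, which form $\mathcal T_B$. An intersection of two or more maximal cones is $C_\Gamma$ for a disconnected forest $\Gamma$.

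By inclusion--exclusion, the indicator function of $C_{\Gamma_B}$ is the sum of those of the $C_\Lambda$, plus an integer combination of those of cones $C_\Gamma$ with $\Gamma$ disconnected. Passing to dual cones preserves linear relations among indicator functions \cite[Chapter~IV, \S1]{Barvinok}. Integrate the dual relation against $\omega_B$ and apply Lemma~\ref{lem:cont}.
\end{proof}

Fix $\Lambda\in\mathcal T_B$ and a root $\rho$. Let $\beta_e=1$ if $e$ is black and $\beta_e=0$ otherwise. For $(s,t)\in\cH_B^\circ$, define functions on $[0,1]$ recursively by
\begin{equation}\label{eq:GK}
\begin{gathered}
G_e(y)=e^{-s_ey-t\beta_e}\prod_{e'\text{ child of }e}K_{e'}(y),\\
K_e'=-G_e,\qquad K_e(1)=e^{-z(D_e)}K_e(0)\qquad(e\ne\rho).
\end{gathered}
\end{equation}
They are uniquely determined, and they depend holomorphically on $(s,t)\in\cH_B^\circ$.

\begin{lemma}\label{lem:tree}
On $\cH_B^\circ$,
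\[
(1-x_E)\,I_B(\Lambda)=(-1)^{n-r}\varepsilon_\rho\int_0^1G_\rho(y)\,dy .
\]
\end{lemma}

\begin{proof}
Let $\Delta=\{y\in N_\Lambda\mid0<\min_ey_e\le1\}$. Since $\omega_B(y+v_E)=x_E\,\omega_B(y)$, we have
\begin{equation}\label{eq:Delta}
(1-x_E)\,I_B(\Lambda)=\int_\Delta\omega_B\,dy
\end{equation}
whenever every $\Re z_e$ is positive. Let $\Omega$ be the convex open set of $(s,t)$ such that $\Re z(S)>0$ for every nonempty proper subset $S$ with $v_S\in N_\Lambda$. Each $y\in N_\Lambda$ is $(\min y)v_E$ plus a nonnegative combination of such $v_S$, with coefficients summing to $\max y-\min y$. So the right side of \eqref{eq:Delta} converges absolutely and is holomorphic on $\Omega$, and \eqref{eq:Delta} holds there.

The set $\Omega$ meets $\cH$. Indeed, take $\Re z$ to be the sum of $v_{\{b\}}-v_{\{c\}}$ over the edges of $\Lambda$. Then $\Re z(E)=0$, and for $S$ as above, $\Re z(S)$ is the number of edges leaving $S$, which is positive. Since $\cH_B^\circ$ is connected, it suffices to prove the lemma on $\Omega\cap\cH_B^\circ$.

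There $\omega_B$ is invariant under translation by $v_E$. So we may replace $\Delta$ by the other fundamental domain $\{y\in N_\Lambda\mid0<y_\rho\le1\}$. We integrate one variable at a time, starting from the leaves. For $y\in\R$, set
\[
G_e(y)=e^{-s_ey-t\beta_e\lceil y\rceil}\prod_{e'\text{ child of }e}K_{e'}(y),\qquad
K_e(y)=\begin{cases}\int_y^\infty G_e&\text{if $e$ is black,}\\[2pt]-\int_{-\infty}^yG_e&\text{if $e$ is white.}\end{cases}
\]
By induction, $G_e$ and $K_e$ are multiplied by $e^{-z(D_e)}$ when $y$ increases by $1$. The integrals converge because, on $\Omega\cap\cH$, the number $\Re z(D_e)$ is positive for black $e\neq\rho$ and negative for white $e\neq\rho$. On $(0,1]$ these functions agree with those of \eqref{eq:GK}. By Fubini's theorem, the integral of $\omega_B$ is $\int_0^1G_\rho$ times one factor $-1$ for each white vertex other than $\rho$. This sign is $(-1)^{n-r}\varepsilon_\rho$.
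\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trees}]
Take $s_e=2\pi i\theta_e$ and $t=2\pi i\tau$. This point lies in every $\cH_B^\circ$, because $z(S)/2\pi i\in(0,1)$ for $\emptyset\ne S\subsetneq E$. Substitute $u=2\pi y-\pi$ and compare \eqref{eq:GK} with \eqref{eq:rec} and \eqref{eq:ode}. By induction, $G_e=\kappa_eg_e$ and $K_e=\kappa_e\gamma_e/2\pi i$, where
\[
\kappa_e=(2\pi i)^{1-\#D_e}\prod_{e'\in D_e}e^{-\pi i\theta_{e'}-2\pi i\tau\beta_{e'}}.
\]
In particular $\kappa_\rho=-(2\pi i)^{1-n}e^{-\pi ir\tau}$. Combining \eqref{eq:ZY}, \eqref{eq:YI}, Lemma~\ref{lem:triang}, and Lemma~\ref{lem:tree}, we obtain
\[
(1-q^{-1})\,\oZ_M=(-1)^{r-1}\,i\,e^{-\pi ir\tau}\prod_e\theta_e\cdot\sum_B\sum_{\Lambda\in\mathcal T_B}J(B,\Lambda,\rho).
\]
Now divide by $1-q^{-1}=2i\,e^{-\pi i\tau}\sin\pi\tau$.
\end{proof}

\section{Positivity of the residue}\label{sec:sign}

In this section we show that $J(B,\Lambda,\rho)$ is positive, and so prove Theorem~\ref{thm:pos}. The following picture may help, although the proof does not rely on it. For a suitable root, each $\gamma_e$ is an arc of a convex curve with rotational symmetry about the origin. The function $-ig_\rho$ is the velocity of one more convex arc, and $J$ is the signed gap between its endpoints. As in the four-vertex theorem, monotonicity prevents this arc from closing. The passage from $g_e$ to $\gamma_e$ resembles Alexander's correspondence between starlike and convex functions.

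\begin{definition}
Let $h\colon[-\pi,\pi]\to\C\setminus\{0\}$ be continuous, with $h(-u)=\overline{h(u)}$ and $h(0)>0$. On $[0,\pi]$, write $h=|h|e^{-i\psi}$ with $\psi$ continuous and $\psi(0)=0$. Let $a>0$.
\begin{itemize}
\item $h$ is \textbf{$a$-leading} if $|h|$ is nondecreasing on $[0,\pi]$ and $au\le\psi(u)\le a\pi$.
\item $h$ is \textbf{$a$-lagging} if $|h|$ is nonincreasing on $[0,\pi]$ and $0<\psi(u)\le au$ for $u>0$.
\end{itemize}
\end{definition}

The product of an $a$-leading and an $a'$-leading function is $(a+a')$-leading, and likewise for lagging functions. The function $e^{-iau}$ is both $a$-leading and $a$-lagging.

\begin{lemma}\label{lem:step}
Let $0<a\le\frac12$, and suppose that $\gamma'=-ig$ and $\gamma(\pi)=e^{-2\pi ia}\gamma(-\pi)$.
\begin{enumerate}
\item If $g$ is $a$-leading, then $\gamma$ is $a$-lagging.
\item If $g$ is $a'$-lagging with $a'<a$, then $\gamma$ is $a$-leading and $|\gamma|$ is strictly increasing on $[0,\pi]$.
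\end{enumerate}
\end{lemma}

\begin{proof}
The function $\overline{\gamma(-u)}$ solves the same boundary value problem, so it equals $\gamma(u)$. Hence $\gamma(0)$ and $e^{\pi ia}\gamma(\pi)$ are real. Write $g=|g|e^{-i\psi}$ on $[0,\pi]$. In both cases $0<\psi\le a\pi\le\pi/2$ on $(0,\pi]$. Set
\begin{align*}
X_0(u)&=-\Im\gamma(u)=\int_0^u|g|\cos\psi,\\
X_1(u)&=\Im\big(e^{\pi ia}\gamma(u)\big)=\int_u^\pi|g|\cos(a\pi-\psi).
\end{align*}
Then $X_0(u)>0$ for $u>0$ and $X_1(u)>0$ for $u<\pi$, and
\[
\gamma=\frac{X_1+X_0\,e^{-\pi ia}}{\sin\pi a}.
\]
So $\gamma$ does not vanish, and $\gamma=|\gamma|e^{-i\varphi}$ with $\varphi(0)=0$ and $0<\varphi\le a\pi$ on $(0,\pi]$. Taking the imaginary part of $e^{iau}\gamma$ and the real part of $e^{i\varphi}\gamma'$ gives
\begin{gather}
|\gamma|\,\sin(\pi a)\,\sin(au-\varphi)=X_1\sin(au)-X_0\sin\big(a(\pi-u)\big),\label{eq:arg}\\
|\gamma|'=|g|\sin(\varphi-\psi).\label{eq:mod}
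\end{gather}

Suppose that $g$ is $a$-leading. For every $u'\in[0,\pi]$ we have
\[
0\le\cos\psi(u')\le\cos(au'),\qquad \cos\big(a\pi-\psi(u')\big)\ge\cos\big(a(\pi-u')\big)\ge0 .
\]
Since $|g|$ is nondecreasing, it follows that
\begin{equation}\label{eq:bounds}
X_0(u)\le|g(u)|\,\frac{\sin(au)}{a},\qquad X_1(u)\ge|g(u)|\,\frac{\sin(a(\pi-u))}{a}.
\end{equation}
Thus the right side of \eqref{eq:arg} is nonnegative, and $\varphi\le au\le\psi$. By \eqref{eq:mod}, $|\gamma|$ is nonincreasing. This proves (1).

Suppose that $g$ is $a'$-lagging. Then $\psi(u')\le au'$ and $|g|$ is nonincreasing, so both inequalities in \eqref{eq:bounds} are reversed. Hence $\varphi\ge au>\psi$ for $u>0$, and \eqref{eq:mod} shows that $|\gamma|$ is strictly increasing. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Fix $B$ and $\Lambda\in\mathcal T_B$. Give the vertex $e$ the weight $\theta_e+\tau\beta_e$, so that the total weight is $1$. Choose the root $\rho$ to be a centroid of $\Lambda$, that is, a vertex whose removal leaves only components of weight at most $\frac12$. One is found by starting anywhere and stepping into the component of weight greater than $\frac12$ for as long as there is one. Then $a_e\le\frac12$ for all $e\ne\rho$.

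We claim that the following hold for every vertex $e$, where the statements about $\gamma_e$ apply when $e\ne\rho$.
\begin{itemize}
\item If $e$ is white, then $g_e$ is $a_e$-leading and $\gamma_e$ is $a_e$-lagging.
\item If $e$ is black, then $g_e$ is $(a_e-\tau)$-lagging and $\gamma_e$ is $a_e$-leading, with strictly increasing modulus on $[0,\pi]$.
\end{itemize}
This follows by induction from the leaves. The children of $e$ have the opposite color, and $a_e=\theta_e+\tau\beta_e+\sum_{e'}a_{e'}$, so \eqref{eq:rec} gives the statement about $g_e$. Lemma~\ref{lem:step} then gives the statement about $\gamma_e$.

Write $g_\rho=|g_\rho|e^{-i\psi}$, so that $J=2\varepsilon_\rho\int_0^\pi|g_\rho|\cos\psi$. We compare this integral with
\[
\int_0^\pi|g_\rho(u)|\cos u\,du=\int_0^{\pi/2}\big(|g_\rho(u)|-|g_\rho(\pi-u)|\big)\cos u\,du .
\]
If $\rho$ is black, then $0<\psi(u)<u$ for $u>0$, and $|g_\rho|$ is nonincreasing. So
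\[
\int_0^\pi|g_\rho|\cos\psi>\int_0^\pi|g_\rho|\cos u\ge0 .
\]
If $\rho$ is white, then $u\le\psi(u)\le\pi$. Moreover $|g_\rho|$ is strictly increasing, since $\rho$ has at least one child. So
\[
\int_0^\pi|g_\rho|\cos\psi\le\int_0^\pi|g_\rho|\cos u<0 .
\]
In both cases $J(B,\Lambda,\rho)>0$. The theorem now follows from Proposition~\ref{prop:trees}.
\end{proof}

\section{The poles of the motivic zeta function}\label{sec:poles}

Let $(k,d)$ and $m$ be as in Theorem~\ref{thm:order}, and let $\ell=\gcd(k,d)$. Let $C\subset(\C^*)^2$ be the irreducible curve $q^{-k/\ell}T^{d/\ell}=e^{-2\pi i/\ell}$. The multiplicity of $\Phi_{k,d}$ in the denominator of $Z_M(q,T)$ is the order of its pole along $C$. A monomial $q^{-a}T^b$ is identically $1$ on $C$ exactly when $(a,b)\in\Z\cdot(k,d)$. We also regard $C$ as a curve in the space of $(q,\bT)$, by setting $T_e=T$.

\subsection{The leading coefficient}

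Let $\mathcal F$ be the set of flats having $m$ components, all of type $(k,d)$. For $F\in\mathcal F$, denote these components by $F_1,\dots,F_m$.

\begin{lemma}\label{lem:contraction}
If $F\in\mathcal F$, then no connected flat of $M/F$ has type in $\Z\cdot(k,d)$.
\end{lemma}

\begin{proof}
Suppose that $G$ is such a flat, of type $j(k,d)$. Since $(M/F)|G$ is connected, exactly one component $G'$ of the flat $G\cup F$ of $M$ is not contained in $F$. Each $F_i$ lies in a single component of $G\cup F$. So $G'$ is the union of $G$ with some number $j'$ of the $F_i$, and the remaining $F_i$ are the other components. The type of $G'$ is $(j+j')(k,d)$. By maximality of the type, $j=1$ and $j'=0$. Then $G\cup F$ has $m+1$ components of type $(k,d)$, contrary to the choice of $m$.
\end{proof}

\begin{proposition}\label{prop:leading}
The function $(1-q^{-k}T^d)^mZ_M(q,T)$ has no pole along $C$, and its restriction to $C$ is
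\begin{equation}\label{eq:leading}
(1-q^{-1})^m\sum_{F\in\mathcal F}Z_{M/F}(q,T)\prod_{i=1}^m\oZ_{M|F_i}(q,T).
\end{equation}
None of the factors in \eqref{eq:leading} has a pole along $C$.
\end{proposition}

\begin{proof}
The denominator of $Z_{M/F}(q,\bT)$ is not identically zero on $C$, by \eqref{eq:nested} and Lemma~\ref{lem:contraction}. The same holds for $\oZ_{M|F_i}(q,\bT)$, because proper flats of $M|F_i$ have fewer than $d$ elements. This proves the last statement.

Since the type is maximal, a connected flat $G$ has $x_G\equiv1$ on $C$ only when its type is $(k,d)$. Distinct flats of that type are incomparable. So a nested set contains at most $m$ of them, and if it contains $m$, they are the components of some $F\in\mathcal F$. By \eqref{eq:nested}, the function in the proposition has no pole along $C$, and its restriction is $\sum_{F\in\mathcal F}R_F|_C$, where
\[
R_F(q,\bT)=\sum_{\cS\supseteq\{F_1,\dots,F_m\}}c_\cS(q)\prod_{G\in\cS\setminus\{F_1,\dots,F_m\}}\xi_G .
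\]

Consider the irreducible variety $V_F=\{x_{F_1}=\cdots=x_{F_m}=1\}$, which contains $C$. If $x_G\equiv1$ on $V_F$, then $G$ is a union of some of the $F_i$. So the only connected flats with this property are the $F_i$ themselves. By \eqref{eq:nested}, the function $\prod_i(1-x_{F_i})\cdot Z_M$ is regular at the generic point of $V_F$, and it agrees with $R_F$ on $V_F$.

We can compute this restriction by imposing the equations of $V_F$ one at a time. The set $F_i$ is a flat of $M/(F_1\cup\cdots\cup F_{i-1})$, and the restriction of this minor to $F_i$ is $M|F_i$. So $m$ applications of Lemma~\ref{lem:residue} give
\[
R_F=(1-q^{-1})^m\,Z_{M/F}\prod_{i=1}^m\oZ_{M|F_i}\qquad\text{on }V_F .
\]
Restricting to $C$ and summing over $F$ completes the proof.
\end{proof}

\subsection{Behavior near $T=1$}

For real $\theta$, the point
\[
p(\theta)=\big(e^{2\pi i(1-d\theta)/k},\,e^{-2\pi i\theta}\big)
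\]
lies on $C$.

\begin{lemma}\label{lem:one}
Suppose that $k\ge2$. Let $N$ be a loopless matroid such that $Z_N(q,T)$ has no pole along $C$. Then $Z_N(p(\theta))\to1$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Use the coordinates $q=e^{2\pi i/k+\alpha}$ and $T=e^{-\sigma}$ near $p(0)$. In these coordinates $C$ is the line $k\alpha+d\sigma=0$. For a meromorphic germ at the origin, let $\ord$ denote the order of vanishing of the numerator minus that of the denominator.

The germ $1-x_S$ is a unit if $k\nmid\rk S$. Otherwise it is a unit times the linear form $\alpha\rk S+\sigma\#S$. Since $N$ is loopless and $k\ge2$, a nonempty set whose rank is divisible by $k$ has at least two elements. So a chain $S_1\subsetneq\cdots\subsetneq S_p=S$ contains at most $\#S-1$ such sets. The factor $(1-T^{-1})^{\#S}$ in \eqref{eq:Y} has order $\#S$. Hence $\ord Y_S\ge1$ for every $S\ne\emptyset$.

By Lemma~\ref{lem:subsets}, we can write $Z_N-1=h_1/h_2$, where $h_1$ is holomorphic, $h_2$ is a product of linear forms, and $\ord h_1>\ord h_2$. Since $Z_N$ has no pole along $C$, we may cancel every factor of $h_2$ that is proportional to $k\alpha+d\sigma$. Then $h_2|_C$ vanishes at the origin to order exactly $\ord h_2$, while $h_1|_C$ vanishes to higher order.
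\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Proposition~\ref{prop:leading}, it suffices to show that the sum in \eqref{eq:leading} is not identically zero on $C$.

Suppose that $k\ge2$. Let $0<\theta<1/d$ and $\tau=(1-d\theta)/k$. Each $M|F_i$ is connected of rank $k$ on $d$ elements. By Theorem~\ref{thm:pos}, at $p(\theta)$ every product $\prod_i\oZ_{M|F_i}$ is a positive multiple of
\[
\zeta=\big((-1)^{k-1}e^{-\pi i(k-1)\tau}\big)^m,
\]
and $\zeta$ does not depend on $F$. By Lemma~\ref{lem:one}, for small $\theta$ every $Z_{M/F}(p(\theta))$ has positive real part. So the sum, divided by $\zeta$, has positive real part.

Suppose that $(k,d)=(1,1)$. Then $C$ is the curve $T=q$, and $\oZ_{M|F_i}=1$. By Lemma~\ref{lem:contraction}, every connected flat of $M/F$ has more elements than its rank, and hence so does every nonempty flat $G$ of $M/F$. For $0<q=T<1$, it follows that $0<x_G<1$ and $\xi_G>0$. For a loopless matroid $N$ and $q<1$, the number $(-1)^{\rk N}\chi_N(q)$ is positive, since it is the value of the Tutte polynomial at $(1-q,0)$. So every term in the expansion \eqref{eq:flags} of $Z_{M/F}$ has sign $(-1)^{r-m}$. This sign does not depend on $F$, so the sum is nonzero.
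\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles} and Corollary~\ref{cor:ring}]
By \eqref{eq:nested}, every pole comes from a connected flat, and the condition in Corollary~\ref{cor:ring} is sufficient.

Conversely, let $F$ be a connected flat. Some multiple $(k,d)$ of its type is a maximal type. If $\rk F\ge2$, then $k\ge2$. If $M$ is simple and $\rk F=1$, then $(k,d)=(1,1)$, because an independent set with more than one element is disconnected. In either case, Theorem~\ref{thm:order} shows that $\Phi_{k,d}$ divides the denominator of $Z_M$. So $-\rk F/\#F=-k/d$ is a pole. Furthermore, if $Z_M$ lies in the ring of Corollary~\ref{cor:ring}, then $\Phi_{k,d}$ divides $1-q^{-a}T^b$ for some $(a,b)\in\cP$. This pair is a multiple of the type of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arr}]
For (1), we have $Z_f(T)=Z_M(\bL,T)$ by \cite{KU}. The map $\Z[q^{\pm1}]\to\mathcal M$ sending $q$ to $\bL$ is injective, as one sees from the virtual Poincar\'e polynomial. So a product of binomials clears the denominator of $Z_f$ if and only if it clears that of $Z_M$, and Theorem~\ref{thm:poles} applies.

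For (2), let $w\in\Z_{\ge0}^E$ and let $B$ be a basis of maximal $w$-weight. The forms $f_b$ with $b\in B$ are coordinates on $O^r$, and every other $f_c$ is an $O$-linear combination of those $f_b$ with $w_b\ge w_c$. So the set on which each $f_e$ has valuation at least $w_e$ has measure $q^{-\wt(w)}$. By inclusion--exclusion and \eqref{eq:incl},
\[
\int_{O^r}|f|^s\,dx=Z_M(q,q^{-s}).
\]
If $\Phi_{k,d}$ divides the denominator of $Z_M$, then its resultant in $T$ with the numerator is a nonzero Laurent polynomial in $q$. When $q$ is not a root of this resultant, the zeros of $\Phi_{k,d}$ are poles of the integral, and they satisfy $\Re s=-k/d$.

The same arguments prove the statement about non-reduced $f$.
\end{proof}

\section{Examples}

\begin{example}
Let $M$ be the graphic matroid of the complete graph on $N$ vertices, which is realized by the braid arrangement. Its connected flats are the complete subgraphs on $j$ vertices for $2\le j\le N$, and they have type $(j-1,\binom j2)$. The ratios are distinct, so every type is maximal. The poles of $Z_M$ are the numbers $-2/j$, and $\Phi_{j-1,\binom j2}$ divides the denominator with multiplicity $\lfloor N/j\rfloor$.
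\end{example}

\begin{example}\label{ex:veys}
Let $M$ be the matroid of $f=xy(x-y)z^2(x-z)^4$. This arrangement is due to Veys \cite[Appendix]{BSY}, who showed that $-1/3$ is not a pole of its topological zeta function. The ground set has type $(3,9)$. The other connected flats are three of type $(1,1)$ and one of each of the types $(1,2)$, $(1,4)$, $(2,3)$, and $(2,7)$. Put
\[
h_{k,d}=\frac{q-1}{q^kT^{-d}-1},\qquad U=q-2+2h_{1,1},\qquad V=q-2+h_{1,2}+h_{1,4}.
\]
The formula of \cite[\S9]{JKU} for the minimal building set reads
\[
q^2\,\oZ_M=UV+h_{2,3}U+h_{2,7}V+h_{1,1}\,(q-1+h_{2,3}+h_{2,7}).
\]
On the curve $q=T^3$ we have
\[
V=-1,\qquad h_{2,3}=1,\qquad h_{2,7}=-T(1+T+T^2),\qquad h_{1,1}=\frac{1+T+T^2}{1+T},
\]
and the right side vanishes. So the factor $1-q^{-1}T^3$ of $1-q^{-3}T^9$ cancels in $Z_M$. By Theorem~\ref{thm:order}, the complementary factor $1+q^{-1}T^3+q^{-2}T^6$ remains. Thus for almost all $p$, the $p$-adic zeta function of $f$ is regular at $s=-1/3$ but has non-real poles on the line $\Re s=-1/3$.

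This example also shows why Theorem~\ref{thm:order} is stated for one irreducible factor at a time. The zeta function of $M\oplus U_{1,3}$ is $Z_M\cdot(1-q^{-1})/(1-q^{-1}T^3)$. Its poles with real part $-1/3$ are all simple, although the matroid has two nested flats with $\rk F/\#F=1/3$.
\end{example}

\end{document}
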